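\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The phase diagram of rotationally symmetric Riesz gases]{Balls, shells and infinitely many spheres:\\ the phase diagram of rotationally symmetric Riesz gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study equilibrium measures of Riesz gases in $\R^d$ with radial external fields, in the whole range $-2<s<d$ of the Riesz exponent. We first extend the converse construction of Byun, Forrester, Majumdar and Schehr, given for $s\ge d-2$ and power series densities, to all $s$ and to general radial measures. The Euler--Lagrange inequality reduces to the sign of one Abel integral. We then determine the shape of the support for every power type field $|x|^\alpha$. Exactly four shapes occur: a ball, a shell, a sphere, and a layered set in which infinitely many concentric spheres accumulate on a closed ball. For $s=d-3$ this proves a conjecture of Chafa\"i, Saff and Womersley. For $s<d-4$ the support is always either a sphere or layered. We show that the central ball of a layered support has positive radius for some parameters and is a point for others, so that dimension reduction also occurs outside the known spherical phase.
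\end{abstract}

\maketitle

\section{Introduction}

Particles that repel through a power law and are held together by a trap form a basic model in statistical mechanics, random matrix theory and approximation theory \cite{Lew,ST}. As the number of particles grows, their distribution settles on a deterministic profile, the equilibrium measure. The first thing one wants to know about this profile is the shape of its support. Even under rotational symmetry, the answer has been available only in parts of the parameter range.

Fix $d\ge1$ and $-2<s<d$. Let $g(x)=|x|^{-s}/s$ for $s\neq0$ and $g(x)=-\log|x|$ for $s=0$, and put $U^\mu=g*\mu$. For a continuous external field $V$, the energy
\[
I_V[\mu]=\iint g(x-y)\,d\mu(x)\,d\mu(y)+\int V\,d\mu
\]
has at most one minimiser $\mu_V$ among compactly supported probability measures. It is characterised by the Euler--Lagrange conditions: for some constant $c$,
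\begin{equation}\label{EL}
2U^{\mu_V}+V=c\quad\text{on }\supp\mu_V,\qquad 2U^{\mu_V}+V\ge c\quad\text{on }\R^d .
\end{equation}
For the power type fields
\begin{equation}\label{power}
V(x)=\gamma|x|^\alpha,\qquad \gamma>0,\quad \alpha>\max\{0,-s\},
\end{equation}
$\mu_V$ exists and minimises $I_V$ among all probability measures. See \cite[Section 1.1]{CMSVW} and \cite[Section 1.1]{CSW23} for these facts. By uniqueness, $\mu_V$ is radial when $V$ is.

Byun, Forrester, Majumdar and Schehr \cite[Theorem 2.1]{BFMS} recently solved a converse problem for $d-2\le s<d$. Given a density on the unit ball that is a power series in $|x|^2$, they construct a field for which the equality in \eqref{EL} holds. The inequality in \eqref{EL} becomes an inequality between double series, to be checked in each example. They check it for two families, one of which is \eqref{power} with $\alpha$ an even integer. They also observe that their density takes negative values when continued to $s=d-3$, $\alpha=4$. This leads to the following question.
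\begin{center}
\emph{For which $s$ and $V$ is the support a ball, and what replaces the ball when it is not?}
\end{center}
(The conjecture of \cite{BFMS} on half-space constraints, which we do not consider, has been proved in \cite{FIT}.)

For the fields \eqref{power}, the support is known to be a ball in the Coulomb case, for the one-dimensional log gas, and for several ranges of $\alpha$ when $s>d-2$; see \cite{ST,Bil,BFMS} and the list in \cite[Section 1.3]{CMSVW}. For $s<d-2$, the quadratic case is understood \cite{CSW22,HGBS}, and Chafa\"i, Saff and Womersley \cite{CSW23} solved the case $s=d-4$. For $s=d-3$ they conjectured that the support is full dimensional, and their numerics suggested a ball for $\alpha\le2$ and a shell for $\alpha>2$ \cite[Section 2.1.3]{CSW23}. Damelin and Shu \cite{DS} proved that the support consists of two intervals for $d=1$, $-2<s<-1$ and a quartic field. Chafa\"i, Matzke, Saff, Vu and Womersley \cite{CMSVW} found exactly when the support is a sphere, and asked whether it has dimension less than $d$ in any other case. Womersley and Saff list the description of the non-spherical cases as an open problem \cite[Questions 1.1--1.3]{UP}.

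Our results are as follows.
\begin{itemize}
\item Theorem~\ref{T1} extends \cite[Theorem 2.1]{BFMS} to all $-2<s<d$ and to general radial measures. Corollary~\ref{C1} gives a large class of fields with explicit equilibrium measure, for which no inequality remains to be checked.
\item Theorem~\ref{T2}, the main result, gives the shape of the support for all $d$, $s$ and $\alpha$ in \eqref{power}. For $s<d-4$, a support that is not a sphere has infinitely many components.
\item Theorem~\ref{T3} shows that such a support can have dimension $d$ and can have dimension $d-1$. This answers the question of \cite{CMSVW} affirmatively.
\end{itemize}

Theorem~\ref{T1} rests on the classical factorisation of radial potentials into Abel integrals \cite{Sne}, which was applied to Riesz equilibrium problems in \cite{Bil}. Outside the ball and sphere phases we have no candidate measure, so we argue directly from \eqref{EL}. Excluding gaps by the sign of a fourth order operator is an idea of Carrillo and Shu \cite{CS}, who use $\Delta^2$; we use an operator adapted to $\alpha$. The infinite families of spheres are a nonlocal analogue of chattering in optimal control with state constraints of order three \cite{Rob}.

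\section{Main results}

Throughout, radial functions are written as functions of $u=|x|^2$, and
\[
a=\frac{d-s}2>0,\qquad b=\frac s2>-1,\qquad C_0=\frac{\Gamma(a+b)}{\Gamma(a)\Gamma(b+1)} .
\]
We set $r_+^{a-1}=0$ for $r\le0$, and $\omega_d=2\pi^{d/2}/\Gamma(d/2)$.

\subsection{Formulation for general radial fields}

We parametrise fields by the Erd\'elyi--Kober operator
\begin{equation}\label{A}
\cA q(u)=C_0\int_0^1 q(\tau u)\,\tau^{b-1}(1-\tau)^{a-1}d\tau
=C_0\,u^{1-d/2}\int_0^u(u-t)^{a-1}t^{b-1}q(t)\,dt .
\end{equation}
For $\re z>-b$,
\begin{equation}\label{lambda}
\cA u^z=\lambda(z)u^z,\qquad \lambda(z)=\frac{\Gamma(a+b)\,\Gamma(z+b)}{\Gamma(b+1)\,\Gamma(z+a+b)} .
\end{equation}
In particular, every power series in $|x|^2$ without constant term has the form $\cA q$.

\begin{defn}
A radial probability measure $\mu$ is \emph{admissible} if its support is the closed unit ball, $\mu(\{0\})=0$ and $U^\mu(0)<\infty$. For such $\mu$ put
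\[
F_\mu(t)=\int(|y|^2-t)_+^{a-1}\,|y|^{2-d}\,d\mu(y),\qquad t\ge0 .
\]
\end{defn}

\begin{thm}[\textbf{Radial equilibrium measures for all $s$}]\label{T1}
Let $-2<s<d$ and let $\mu$ be admissible. Let $t^{b-1}q(t)$ be locally integrable on $[0,\infty)$, and suppose that $V=\cA q$ is continuous with $V(0)=0$.
\begin{itemize}
\item[(i)] \textup{\textbf{(Euler--Lagrange equality)}} The function $2U^\mu+V$ is constant on the closed unit ball if and only if $q=F_\mu(0)-F_\mu$ almost everywhere on $(0,1)$.
\item[(ii)] \textup{\textbf{(Euler--Lagrange inequality)}} Suppose this holds. Then $\mu=\mu_V$ if and only if
\begin{equation}\label{ineq}
\int_1^u(u-t)^{a-1}t^{b-1}\big(q(t)-F_\mu(0)\big)\,dt\ge0\qquad\text{for all }u>1 .
\end{equation}
If $q$ is continuous at $1$, then \eqref{ineq} forces $F_\mu(0)=q(1)$.
\end{itemize}
\end{thm}

\begin{cor}[\textbf{Fields whose support is a ball}]\label{C1}
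Let $q\in C^2(0,\infty)$ satisfy $q'>0$, $C_0\int_0^1t^bq'(t)\,dt=1$, and $q(t)=O(t^p)$ as $t\to0$ for some $p>\max\{0,-b\}$. Assume that $s\ge d-2$, or that $d-4<s<d-2$ and $q''\le0$ on $(0,1)$, or that $s=d-4$ and $q''<0$ on $(0,1)$. Then for $V=\cA q$ the support of $\mu_V$ is the closed unit ball. Its density at $u=|x|^2<1$ is $2/(\omega_d\Gamma(a))$ times
\begin{equation}\label{dens}
\begin{cases}
\dfrac1{\Gamma(1-a)}\displaystyle\int_u^1(t-u)^{-a}q'(t)\,dt, & d-2<s<d,\\[2mm]
q'(u), & s=d-2,\\[1mm]
\dfrac1{\Gamma(2-a)}\Big(q'(1)(1-u)^{1-a}-\displaystyle\int_u^1(t-u)^{1-a}q''(t)\,dt\Big), & d-4<s<d-2,\\[2mm]
-q''(u), & s=d-4 .
\end{cases}
\end{equation}
For $s=d-4$ there is in addition a mass $q'(1)$ spread uniformly over the unit sphere.
\end{cor}

\begin{rem}[Power type equilibrium measures]
Let $n>a-1$ be a positive integer and let $\mu$ have density proportional to $(1-|x|^2)^{n-a}$. A beta integral gives $F_\mu(t)=F_\mu(0)(1-t)_+^n$. The polynomial $q=F_\mu(0)(1-(1-t)^n)$ therefore satisfies (i), and it satisfies \eqref{ineq} exactly when $n$ is odd. This extends the description of the equilibrium measure in \cite[Theorem 2.4]{BFMS} to $s<d-2$.
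\end{rem}

\begin{rem}[The threshold $s=d-4$]
If $s<d-4$, then $F_\mu$ is $C^1$ on $(0,\infty)$ and vanishes on $[1,\infty)$. So for $q\in C^1$, condition (i) requires $q'(1)=0$. Corollary~\ref{C1} thus has no analogue below $s=d-4$.
\end{rem}

\subsection{Power type external potential}

Now let $V$ be as in \eqref{power} and put $p=\alpha/2$. Changing $\gamma$ only dilates $\mu_V$. Define
\begin{equation}\label{astar}
\alpha_*=\begin{cases}
\infty, & d-3\le s<d,\\[1mm]
2+\dfrac{(s+2)(s+4-d)}{2(d-s-3)}, & d-4\le s<d-3,\\[3mm]
\dfrac{s\,c_{s,d}}{2(1-c_{s,d})}, & s<d-4,
\end{cases}
\qquad c_{s,d}=\frac{\Gamma(\frac d2)\Gamma(d-s-1)}{\Gamma(\frac{d-s}2)\Gamma(d-\frac s2-1)} ,
\end{equation}
where the last expression is extended to $s=0$ by continuity.

\begin{thm}[\textbf{Phase diagram}]\label{T2}
Let $d\ge1$, $-2<s<d$ and $\alpha>\max\{0,-s\}$.
\begin{itemize}
\item[(i)] \textup{\textbf{(Ball)}} Suppose that $s\ge d-2$, or $d-4<s<d-2$ and $\alpha\le2$, or $s=d-4$ and $\alpha<2$. Then $\supp\mu_V$ is a ball. For
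$\gamma=\frac{\Gamma(a)\Gamma(p+b+1)}{p\,\Gamma(p+a+b)}$
the measure is given by Corollary~\ref{C1} with $q(t)=\frac{p+b}{pC_0}t^p$.
\item[(ii)] \textup{\textbf{(Shell)}} If $d-4<s<d-2$ and $2<\alpha<\alpha_*$, then $\supp\mu_V=\{R_1\le|x|\le R_2\}$ with $0<R_1<R_2$.
\item[(iii)] \textup{\textbf{(Sphere)}} If $\alpha\ge\alpha_*$, then $\supp\mu_V$ is a sphere.
\item[(iv)] \textup{\textbf{(Layers)}} If $s<d-4$ and $\alpha<\alpha_*$, there are $R\ge0$ and an infinite sequence $r_1>r_2>\cdots$ converging to $R$ such that
\[
\supp\mu_V=\{|x|\le R\}\cup\bigcup_{n\ge1}\{|x|=r_n\}.
\]
There is no atom at the origin. If $R>0$, then on $|x|<R$ the measure has density $C|x|^{\alpha+s-d}+\varphi(x)$, with $C>0$ and $\varphi$ real analytic; $\varphi=0$ when $d-s$ is an even integer.
\end{itemize}
\end{thm}

These cases are exhaustive; see Table~\ref{tab}. Part (iii) is \cite[Theorem 1.2]{CMSVW}, and part (i) contains the known ball cases recalled in the introduction. The case $s=d-3$ confirms the conjecture and the numerical prediction of \cite{CSW23}.

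\begin{table}[h]
\centering
\begin{tabular}{|c|l|}
\hline
range of $s$ & support, as $\alpha$ increases\\ \hline
$d-2\le s<d$ & ball\\
$d-3\le s<d-2$ & ball ($\alpha\le2$), shell ($\alpha>2$)\\
$d-4<s<d-3$ & ball ($\alpha\le2$), shell ($2<\alpha<\alpha_*$), sphere ($\alpha\ge\alpha_*$)\\
$s=d-4$ & ball ($\alpha<2$), sphere ($\alpha\ge2$)\\
$s<d-4$ & layers ($\alpha<\alpha_*$), sphere ($\alpha\ge\alpha_*$)\\ \hline
\end{tabular}
\medskip
\caption{The support of $\mu_V$ for $V=\gamma|x|^\alpha$.}\label{tab}
\end{table}

\subsection{The core of the layered phase}

We call $\{|x|\le R\}$ the core. If $R=0$, then $\mu_V$ is a countable mixture of uniform measures on spheres, and its support has dimension $d-1$.

\begin{thm}[\textbf{Both kinds of core occur}]\label{T3}
Let $s<d-4$ and $\max\{0,-s\}<\alpha<\alpha_*$.
\begin{itemize}
\item[(i)] We have $R>0$ if $s+2\alpha\le2$, and also if $\alpha\le1$ and $s+2\alpha\le4$.
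\item[(ii)] We have $R=0$ and $\sup_n r_{n+1}/r_n<1$ in each of the following cases:
\begin{itemize}
\item[(a)] $\alpha_*<1$, and $\alpha$ is sufficiently close to $\alpha_*$ in terms of $d$ and $s$;
\item[(b)] $d$ is sufficiently large in terms of $d-s$ alone.
\end{itemize}
\end{itemize}
\end{thm}

\begin{rem}[The case $s=d-6$]
Here $\alpha_*=24/(d+8)$, so (a) applies for $d\ge17$. For $d=5$, $s=-1$, $\alpha=3/2$, the simulation in \cite[Section 1]{UP} shows two spheres and a cluster of points near the origin. By Theorems~\ref{T2} and~\ref{T3}(i), the support in fact consists of a solid ball and infinitely many spheres.
\end{rem}

\begin{rem}[What remains open]
We do not locate the exact boundary between $R>0$ and $R=0$, and we have no closed formulas for the radii in Theorem~\ref{T2}(ii) and (iv).
\end{rem}

\section{Proofs of Theorem~\ref{T1} and Corollary~\ref{C1}}

For a radial measure $\mu$, let $\nu$ be its image under $y\mapsto|y|^2$. Then $2U^\mu(u)=\int K(u,v)\,d\nu(v)$, where $K(u,v)$ is the mean of $2g(x-y)$ over $|y|^2=v$ for $|x|^2=u$. The kernel $K$ is symmetric, and $K(0,v)=v^{-b}/b$, or $-\log v$ if $b=0$. For $u<v$,
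\begin{equation}\label{series}
K(u,v)=K(0,v)+\sum_{n\ge1}k_nu^nv^{-b-n},\qquad k_n=\frac{(b+1)_{n-1}(1-a)_n}{(a+b)_n\,n!}.
\end{equation}
This classical expansion follows from Pizzetti's mean value formula and $\Delta^n|y|^{-2b}=4^n(b)_n(1-a)_n|y|^{-2b-2n}$. We have $k_n=O(n^{-2a})$, and this order is exact if $a$ is not an integer. Put
\[
h(y)=1-(1-y)_+^{a-1},\qquad \Psi=\cA h .
\]

\begin{lem}\label{Lkernel}
For $u,v>0$ we have $K(0,v)-K(u,v)=v^{-b}\Psi(u/v)$.
\end{lem}

\begin{proof}
For $y<1$, the binomial series and \eqref{lambda} give $\Psi(y)=-\sum_{n\ge1}k_ny^n$. This is the claim for $u<v$. The case $u=v$ follows by letting $u\uparrow v$; both sides may equal $-\infty$. For $y>1$ and $b>0$, write
\[
\Psi(y)=\frac1b-C_0\int_0^{1/y}\tau^{b-1}(1-\tau)^{a-1}(1-\tau y)^{a-1}d\tau
\]
and substitute $\tau\mapsto\tau/y$. This gives
\begin{equation}\label{sym}
\Psi(y)=\frac{1-y^{-b}}b+y^{-b}\Psi(1/y).
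\end{equation}
For fixed $a$, both sides are analytic in $b>\max\{-1,-a\}$, so \eqref{sym} holds in that range. With the symmetry of $K$, it gives the claim for $u>v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Since $\int v^{-b}h(t/v)\,d\nu(v)=F_\mu(0)-F_\mu(t)$, integrating Lemma~\ref{Lkernel} gives
\begin{equation}\label{master}
2U^\mu+V-2U^\mu(0)=\cA\big(q+F_\mu-F_\mu(0)\big).
\end{equation}
Tonelli's theorem justifies the interchange of integrals. Indeed, $h\ge0$ if $a\ge1$. If $a<1$, then $h-\mathbf 1_{[1,\infty)}\le0$, while $v^{-b}(\cA\mathbf 1_{[1,\infty)})(u/v)=O(1+|K(0,v)|)$ is $\nu$-integrable.

The second form of \eqref{A} is a Riemann--Liouville integral, which is injective on locally integrable functions. Hence the right side of \eqref{master} vanishes on $(0,1]$ if and only if $q+F_\mu-F_\mu(0)=0$ a.e.\ on $(0,1)$. This proves (i). Since $F_\mu=0$ on $[1,\infty)$, the right side of \eqref{master} for $u>1$ is then a positive multiple of the integral in \eqref{ineq}, and \eqref{EL} gives (ii). If $q$ is continuous at $1$, then $F_\mu\ge0$ gives $q(1)\le F_\mu(0)$, and \eqref{ineq} as $u\downarrow1$ gives the reverse inequality.
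\end{proof}

\begin{proof}[Proof of Corollary~\ref{C1}]
Let $j=1$ if $a\le1$ and $j=2$ if $1<a\le2$. For $r>0$ define a positive radial measure $\mu_r$ by
\[
v^{1-d/2}\,d\nu_r(v)=\frac{(r-v)_+^{j-1-a}}{\Gamma(a)\Gamma(j-a)}\,dv ,
\]
where the right side is read as $\delta_r$ if $a=j$. By beta integrals, for $j=1$ we have $F_{\mu_r}=\mathbf 1_{[0,r)}$ and the mass is $C_0r^b$. For $j=2$ we have $F_{\mu_r}(t)=(r-t)_+$ and the mass is $C_0r^{b+1}/(b+1)$. The measure in the statement is
\[
\mu=\int_0^1\mu_r\,q'(r)\,dr\quad(j=1),\qquad \mu=q'(1)\mu_1-\int_0^1\mu_r\,q''(r)\,dr\quad(j=2).
\]
In both cases $\mu$ is positive, its support is the unit ball, and $F_\mu=q(1)-q$ on $[0,1]$. Its mass is $C_0\int_0^1t^bq'(t)\,dt=1$, and $q=O(t^p)$ gives $U^\mu(0)<\infty$. Since $q$ is increasing, \eqref{ineq} holds, and Theorem~\ref{T1} applies.
\end{proof}

\section{Proof of Theorem~\ref{T2}}

Part (i) follows from Corollary~\ref{C1} and \eqref{lambda}. From now on $a>1$, $\nu$ is the image of $\mu_V$ under $y\mapsto|y|^2$, and
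\[
S=\supp\nu,\qquad w(u)=2U^{\mu_V}(u)+\gamma u^p-c,\qquad \theta=u\frac d{du}.
\]
Thus $w\ge0$, and $w=0$ on $S$. A \emph{gap} is a component of $(0,\infty)\setminus S$. The plan is as follows.
\begin{itemize}
\item For $1<a<2$ and $p>1$, we show that $0\notin S$ and that there is no gap between points of $S$.
\item For $a>2$ and $\alpha<\alpha_*$, we show that $0\in S$. A Pohozaev type identity then shows that $S$ contains the whole interval to the left of each of its accumulation points.
\item A count of sign changes shows that $S$ has infinitely many points to the right of that interval.
\end{itemize}

\subsection{Preliminaries}

Let $N\ge1$ be the largest integer less than $2a-1$. The derivatives of $g$ of order $1\le j\le N$ are $O(|x|^{-s-j})$ with $s+j<d-1$, so they are uniformly integrable over spheres. Hence $K(\cdot,v)$, $\Psi$ and $w$ are $C^N$ on $(0,\infty)$. In particular $w'=0$ on $S\setminus\{0\}$. On each gap, $w$ is real analytic.

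Since $a>1$, we have $\Psi>0$ on $(0,\infty)$, and
\begin{equation}\label{dPsi}
\Psi'(y)=C_0(a-1)\int_0^1\tau^b(1-\tau)^{a-1}(1-\tau y)_+^{a-2}\,d\tau .
\end{equation}
Gauss's summation formula gives $\Psi(1)=(1-c_{s,d})/b$, and \eqref{sym} then gives $\Psi'(1)=c_{s,d}/2$. For $a>3/2$, beta integrals give
\begin{equation}\label{ddPsi}
\frac{\Psi''(1)}{\Psi'(1)}=\frac{(b+1)(2-a)}{2a-3}.
\end{equation}
So the two finite expressions in \eqref{astar} are $2+2\Psi''(1)/\Psi'(1)$ and $2p_*$, where
\[
p_*=\Psi'(1)/\Psi(1).
\]

\begin{lem}\label{Llog}
Let $a>2$. Then $\Psi''<0$, the function $t\mapsto\Psi'(e^t)$ is log-concave, and $y\Psi'(y)/\Psi(y)$ has a negative derivative on $(0,\infty)$. Moreover $1+\Psi''(1)/\Psi'(1)<p_*<1$.
\end{lem}

\begin{proof}
The first claim is clear from \eqref{dPsi}. The integrand there, taken with respect to $d\log\tau$, is jointly log-concave in $(\log\tau,\log y)$. Pr\'ekopa's theorem gives the second claim. Put $\rho(t)=e^t\Psi'(e^t)$. Then $\rho'/\rho$ is nonincreasing, is less than $1$, and tends to $1$ at $-\infty$. Therefore
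\[
r(t):=\frac{\rho(t)}{\Psi(e^t)}=\frac{\int_{-\infty}^t\rho'}{\int_{-\infty}^t\rho}
\]
lies strictly between $\rho'(t)/\rho(t)$ and $1$. Finally, $r'=r(\rho'/\rho-r)<0$.
\end{proof}

By \cite[Theorem 1.2]{CMSVW}, for $s<d-3$ the support is a sphere if and only if $\alpha$ is at least the larger of $2p_*$ and $2+2\Psi''(1)/\Psi'(1)$. For $a>2$ the larger one is $2p_*$, by Lemma~\ref{Llog}. For $3/2<a\le2$ it is the other one, by Cauchy--Schwarz, because the Taylor coefficients $-k_n$ of $\Psi$ are nonnegative. So the threshold is $\alpha_*$, which gives part (iii).

\begin{lem}\label{Lorigin}
If $0\in S$, then $\nu(\{0\})=0$, $p\le1$, and
\begin{equation}\label{w}
w(u)=\gamma u^p-\int v^{-b}\Psi(u/v)\,d\nu(v).
\end{equation}
\end{lem}

\begin{proof}
We have $w(0)=0$, so an atom at $0$ is possible only if $b<0$. By Lemma~\ref{Lkernel} and $\Psi\ge0$, it would give $w(u)\le\gamma u^p-\nu(\{0\})u^{-b}/|b|$. This is negative for small $u$ because $p>-b$. So there is no atom, and \eqref{w} follows. Since $\Psi'(0)>0$, the integral in \eqref{w} is at least a positive multiple of $u$ for small $u$. Thus $w\ge0$ forces $p\le1$.
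\end{proof}

A function has the \emph{pattern} $(\epsilon_1,\dots,\epsilon_n)$ if it takes these strict, alternating signs at $n$ increasing points. The next lemma is the mean value theorem applied to $(\theta-z)f=u^{z+1}(u^{-z}f)'$.

\begin{lem}\label{LRolle}
Let $z\in\R$ and $0<u_-<u_+\le\infty$. Let $f$ be continuous on $(u_-,u_+)$ and $C^1$ off a finite set, with the pattern $(\epsilon_1,\dots,\epsilon_n)$. Then $(\theta-z)f$ has the pattern $(\epsilon_2,\dots,\epsilon_n)$ at points off that finite set. One may prepend $\epsilon_1$ if $f\to0$ at $u_-$, and append $-\epsilon_n$ if $u^{-z}f\to0$ at $u_+$.
\end{lem}

\subsection{The shell}

Let $1<a<2$ and $p>1$. By Lemma~\ref{Lorigin}, $0\notin S$. Suppose that $(u_-,u_+)$ is a gap with $u_\pm\in S$, and put
\[
Q(z)=z(z+b)(z-p)^2 .
\]
The operator $Q(\theta)$ annihilates $u^p$, constants and $K(0,u)$. For $n\ge1$ we have $k_n<0$, $Q(n)\ge0$ and $Q(-b-n)>0$. So \eqref{series} and the symmetry of $K$ give
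\begin{equation}\label{Qneg}
Q(\theta)w<0\quad\text{on }(u_-,u_+).
\end{equation}
In particular $w$ is positive somewhere in the gap. Both $w$ and $\theta w$ vanish at $u_\pm$. Applying $\theta$, $\theta+b$, $\theta-p$, $\theta-p$ in turn, Lemma~\ref{LRolle} gives the patterns
\[
(+)\ \to\ (+,-)\ \to\ (+,-,+)\ \to\ (-,+)\ \to\ (+).
\]
This contradicts \eqref{Qneg}. Hence $S=[R_1^2,R_2^2]$ with $R_1>0$.

It remains to exclude $S=\{v\}$ when $\alpha<\alpha_*$. For $a>3/2$ this is the result of \cite{CMSVW} quoted above. For $a\le3/2$ we have $\sum n^2k_n=-\infty$, so $w''(u)\to-\infty$ as $u\uparrow v$. This is incompatible with $w\ge0$ and $w(v)=w'(v)=0$. Part (ii) is proved.

\subsection{The layered phase}\label{Slayer}

For the rest of the paper, $a>2$ and $\max\{0,-b\}<p<p_*$. In particular $p<1$.

\begin{lem}\label{Lzero}
The point $0$ is an accumulation point of $S$, and \eqref{w} holds.
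\end{lem}

\begin{proof}
Suppose $u_0=\min S>0$. By Lemma~\ref{Llog}, $y\Psi'(y)\ge p_*\Psi(y)$ for $y\le1$. Using $w(u_0)=w'(u_0)=0$ and Lemma~\ref{Lkernel}, we get
\[
p\gamma u_0^p=\int v^{-b}\frac{u_0}v\Psi'\Big(\frac{u_0}v\Big)d\nu(v)\ge p_*\int v^{-b}\Psi\Big(\frac{u_0}v\Big)d\nu(v)=p_*\big(\gamma u_0^p+w(0)\big)\ge p_*\gamma u_0^p ,
\]
a contradiction. So $0\in S$. By Lemma~\ref{Lorigin} it is not an atom, and hence it is not isolated in $S$.
\end{proof}

We pass to the variable $t=\log u$. Put
\[
W(t)=\gamma^{-1}e^{-pt}w(e^t),\qquad \Phi(t)=e^{-pt}\Psi(e^t),
\]
and let $\eta$ be the image of $\gamma^{-1}v^{-b-p}d\nu(v)$ under $\log$. Then \eqref{w} reads
\begin{equation}\label{W}
W=1-\Phi*\eta,\qquad 0\le W\le1,\qquad W=W'=0\ \text{ on }\supp\eta .
\end{equation}
Since $\Phi$ is positive and continuous, $\sup_t\eta([t,t+1])<\infty$. By \eqref{series} and \eqref{sym}, $\Phi,\dots,\Phi^{(N)}$ decay exponentially at $\pm\infty$. Therefore $W,\dots,W^{(N)}$ are bounded and uniformly continuous.

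With $z=p+i\xi$, the Fourier transform of $\Phi$ is
\begin{equation}\label{hat}
\widehat\Phi(\xi)=\lambda(z)\int_0^\infty h(y)y^{-z-1}dy=-\frac1{\ell(z)},\qquad
\ell(z)=C_1\frac{\Gamma(a-z)\Gamma(a+b+z)}{\Gamma(-z)\Gamma(b+z)},
\end{equation}
where $C_1=\Gamma(b+1)/(\Gamma(a)\Gamma(a+b))$. Let $L$ be the Fourier multiplier with symbol $\ell(p+i\xi)$. By Stirling's formula this is a symbol of order $2a$, asymptotic to $C_1|\xi|^{2a}$. Now \eqref{W} gives
\begin{equation}\label{LW}
LW=\eta-A,\qquad A=-\ell(p)>0 .
\end{equation}
The function $\ell$ is analytic for $-a-b<\re z<a$. Summing its residues on either side of this strip shows that, away from $0$, the convolution kernel of $L$ is
\begin{equation}\label{J}
J(t)=\begin{cases}\sum_{n\ge0}j_ne^{(a+n-p)t},&t<0,\\ \sum_{n\ge0}j_ne^{-(a+b+n+p)t},&t>0,\end{cases}
\qquad j_n=\frac{C_1}{\Gamma(-a)}\frac{(a+1)_n\,\Gamma(2a+b+n)}{n!\,\Gamma(a+b+n)} .
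\end{equation}
All the $j_n$ have the same sign, and they vanish if $a$ is an integer. Since $j_n=O((n+1)^{2a})$, we have $|J(t)|\le C|t|^{-1-2a}e^{-\delta|t|}$ for some $\delta>0$.

\begin{prop}\label{Pacc}
If $u_0>0$ is an accumulation point of $S$, then $[0,u_0]\subset S$. On $|x|^2<u_0$ the density of $\mu_V$ has the form stated in Theorem~\ref{T2}(iv).
\end{prop}

\begin{proof}
Let $t_0=\log u_0$. By Rolle's theorem, $W,\dots,W^{(N)}$ vanish at $t_0$. Put $\kappa=p+b/2>0$ and
\[
\phi(t)=e^{\kappa t}W(t)\mathbf 1_{\{t<t_0\}} .
\]
Then $\phi\in C^N\cap H^N(\R)$. Note that $N\ge\max\{3,2a-2\}\ge a+\frac12$.

The operator $L_0=e^{\kappa t}Le^{-\kappa t}$ has the symbol
\[
\ell(-\tfrac b2+i\xi)=C_1\Big|\frac{\Gamma(a+\frac b2+i\xi)}{\Gamma(\frac b2+i\xi)}\Big|^2 ,
\]
which is even, and positive for $\xi\ne0$. By \eqref{LW} and \eqref{J}, on $(-\infty,t_0)$ we have
\begin{equation}\label{split}
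L_0\phi+f=e^{\kappa t}\eta,\qquad
f(t)=e^{\kappa t}\Big(A+\int_{t_0}^\infty J(t-t')W(t')\,dt'\Big)=Ae^{\kappa t}+\sum_{n\ge0}j_nD_ne^{\kappa_nt},
\end{equation}
where $D_n\ge0$ and $\kappa_n=a+\frac b2+n>\kappa$.

We test \eqref{split} against $\phi$ and $\phi'$, which both vanish on $\supp\eta$. To justify this, use mollified test functions shifted slightly to the left, and pass to the limit. The terms with $L_0$ converge because $\phi\in H^{a+1/2}$. The terms with $\eta$ converge because $\phi$ and $\phi'$ are continuous and $O(e^{\kappa t})$. Near $t_0$ we have $f=O(|t-t_0|^{N-2a})$, $\phi=O(|t-t_0|^N)$ and $\phi'=O(|t-t_0|^{N-1})$. As $N>a$, the terms with $f$ converge by domination, and $\phi f\to0$ at $t_0$.

Since $L_0$ has a real even symbol, $\langle L_0\phi,\phi'\rangle=0$. After an integration by parts we obtain
\[
\langle L_0\phi,\phi\rangle+\int\phi f=0,\qquad \int\phi f'=0 .
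\]
Suppose $\phi\not\equiv0$. Put $X=A\int\phi\,e^{\kappa t}dt>0$ and $X_n=j_nD_n\int\phi\,e^{\kappa_nt}dt$. The two identities give
\[
X+\sum_nX_n<0,\qquad \kappa X+\sum_n\kappa_nX_n=0 .
\]
No two $X_n$ have opposite signs, so the first relation forces $X_n\le0$ for all $n$. The second then gives $0\le\kappa(X+\sum X_n)<0$, a contradiction.

Hence $\phi=0$, and \eqref{split} says that $\eta$ has density $A+\sum j_nD_ne^{(a+n-p)t}$ on $(-\infty,t_0)$. This function is analytic and not identically zero, so $[0,u_0]\subset S$. The corresponding density of $\mu_V$ is $\frac{2\gamma}{\omega_d}\big(A|x|^{\alpha+s-d}+\sum j_nD_n|x|^{2n}\big)$.
\end{proof}

Let $R^2\ge0$ be the largest accumulation point of $S$. Then $S$ consists of $[0,R^2]$ and of isolated points that can accumulate only at $R^2$. If $R=0$, there are infinitely many of these by Lemma~\ref{Lzero}. To treat $R>0$, put
\[
m=\lceil a\rceil-1\ge2,\qquad P(z)=\prod_{j=0}^{m-1}(j-z)(z+b+j).
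\]
We have $2m-1\le N$ and $P(-b-z)=P(z)$. Also $k_nP(n)\ge0$ for $n\ge m$, with strict inequality for $n=m$. By \eqref{series}, for $u\neq v$,
\[
P(\theta)K(u,v)=\widetilde K(u,v):=\sum_{n\ge m}k_nP(n)\min(u,v)^n\max(u,v)^{-b-n}\ge0 .
\]
This also holds in the sense of distributions in $u$. Indeed $K(\cdot,v)$ is $C^{2m-1}$, and $\widetilde K$ is locally integrable in $u$ because $k_nP(n)=O(n^{2m-2a})$. Define
\[
H(u)=\gamma P(p)+u^{-p}\int\widetilde K(u,v)\,d\nu(v)\in(-\infty,\infty].
\]
Then $H$ is lower semicontinuous, and $H=u^{-p}P(\theta)w$ as distributions on $(0,\infty)$. On a gap, $H$ is a constant plus a nontrivial nonnegative combination of the powers $u^{n-p}$ and $u^{-b-n-p}$. Consequently
\begin{equation}\label{convex}
\text{on each gap, $H$ is strictly convex in $\log u$, and $w$ vanishes on no subinterval.}
\end{equation}

\begin{prop}\label{Pinf}
If $R>0$, then $S\cap(R^2,\infty)$ is infinite.
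\end{prop}

\begin{proof}
Suppose it has $M<\infty$ points, so that there are $M+1$ gaps. Since $w=0$ on $(0,R^2)$, we have $H=0$ a.e.\ there. Hence $H(R^2)\le0$ by semicontinuity. For $u\ge R^2$, the contribution of $v\le R^2$ to $H$ decreases in $u$. The contribution of the other $M$ points is continuous at $R^2$. Therefore
\begin{equation}\label{Hleft}
\limsup_{u\downarrow R^2}H(u)\le0 .
\end{equation}

In each gap $w$ is positive somewhere. So on $(R^2,\infty)$ the function $\theta w$ has a pattern $(+,-,\dots,+)$ of length $2M+1$. We apply Lemma~\ref{LRolle} to the remaining $2m-1$ factors of
\[
(-1)^mP(\theta)=\prod_{j=0}^{m-1}(\theta-j)(\theta+b+j).
\]
Each function to which a factor is applied involves at most $2m-1$ derivatives of $w$. It is therefore continuous and vanishes at $R^2$, so the pattern keeps its length and its first sign. These functions are also $O(u^p)$ at infinity, with $p<1$. So each of the $m-1$ factors $\theta-j$ with $j\ge1$ lengthens the pattern by one.

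It follows that $H$ has a pattern of length $2M+m\ge2M+2$, at points of the gaps, whose first sign is $(-1)^m$. Its last sign is then negative, so its last $2M+2$ entries are $(+,-,\dots,+,-)$. By \eqref{convex}, the $M+1$ negative entries lie in different gaps. The first gap thus contains a point where $H>0$, followed by a point where $H<0$. This contradicts \eqref{convex} and \eqref{Hleft}.
\end{proof}

Lemmas~\ref{Lorigin} and~\ref{Lzero} and Propositions~\ref{Pacc} and~\ref{Pinf} prove part (iv), and with it Theorem~\ref{T2}.

\section{Proof of Theorem~\ref{T3}}

We keep the notation of Subsection~\ref{Slayer}.

\subsection{A solid core}

We first show that $W$ becomes small near $-\infty$, and then that it must vanish there.

\begin{lem}\label{Lsmall}
Under either hypothesis of Theorem~\ref{T3}(i), there are $t_j\to-\infty$ such that $W(t_j+\cdot)\to0$ in $C^N_{\rm loc}(\R)$.
\end{lem}

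\begin{proof}
We claim that $\im\widehat\Phi(\xi)<0$ for $\xi>0$. Fix $\xi>0$ and put
\[
\Omega(r)=\frac d{dr}\arg\Gamma(r+i\xi)=\sum_{n\ge0}\frac{\xi}{(r+n)^2+\xi^2}.
\]
This function is positive, and it decreases on $(0,\infty)$. By \eqref{hat}, an argument of $\widehat\Phi(\xi)$ is
\[
\vartheta=\int_{1-p}^{a-p}\Omega-\int_{b+p}^{a+b+p}\Omega-\int_p^{p+1}\Omega .
\]
If $s+2\alpha\le2$, then $b+p\le1-p$, so the first integral is smaller than the second. Under the other hypothesis, $p\le1-p$ and $b+p\le2-p$. Then $\int_{1-p}^{2-p}\Omega$ is at most the third integral, and $\int_{2-p}^{a-p}\Omega$ is smaller than the second. In both cases $\vartheta<0$. Next, $\int_p^{p+1}\Omega+\int_{-p}^{1-p}\Omega=\pi$, and $\Omega(r)>\Omega(r+1)>\Omega(r+a)$ for $r>-1$. Hence
\[
\vartheta+\pi=\int_{-p}^{b+p}\big(\Omega(r)-\Omega(r+a)\big)\,dr>0 ,
\]
and the claim follows.

Let $\eta_n$ be the restriction of $\eta$ to $[-n,\infty)$, which is a finite measure. By \eqref{W}, $\Phi'*\eta=0$ on $\supp\eta$. Therefore
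\[
\frac1{2\pi}\int\big(-\xi\im\widehat\Phi(\xi)\big)|\widehat\eta_n(\xi)|^2d\xi=\int\Phi'*\eta_n\,d\eta_n=-\int\Phi'*(\eta-\eta_n)\,d\eta_n .
\]
The right side is bounded in $n$, since $\Phi'$ decays exponentially and $\sup_t\eta([t,t+1])<\infty$. The weight on the left is positive for $\xi\ne0$. So whenever $\widehat\psi\in C_c^\infty(\R\setminus\{0\})$, the functions $\psi*\Phi*\eta_n$ are bounded in $L^2$. By Fatou's lemma $\psi*W\in L^2$. Being uniformly continuous, $\psi*W$ tends to $0$ at $-\infty$.

Choose zeros $t_j\to-\infty$ of $W$. Along a subsequence, $W(t_j+\cdot)$ converges in $C^N_{\rm loc}$ to a bounded function $W_\infty$, and $\psi*W_\infty=0$ for every such $\psi$. The Fourier transform of $W_\infty$ is thus supported at $0$, so $W_\infty$ is constant. The constant is $W_\infty(0)=0$.
\end{proof}

\begin{lem}\label{Ldead}
For $t_j$ as in Lemma~\ref{Lsmall}, $W=0$ on $[t_j-1,t_j+1]$ for all large $j$.
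\end{lem}

\begin{proof}
We use a De Giorgi iteration. Translate so that $t_j=0$. Constants below do not depend on $j$ or $k$. Choose smooth $0\le\chi_k\le1$ equal to $1$ for $|t|\le1+2^{-k}$ and to $0$ for $|t|\ge1+\frac32\,2^{-k}$, with $\chi_k^{(i)}=O(2^{ik})$ for each $i$. Put
\[
f_k=\chi_kW,\qquad Y_k=\|f_k\|_{H^a}^2+\|f_k\|_{L^1}.
\]
Let $k$ be even and write $\chi=\chi_{k+1}$. On $\supp\chi$ we have $LW=Lf_k+E_k$, where $E_k=J*((1-\chi_k)W)$. Writing $1-\chi_k=1-\chi_0+\sum_{i<k,\ i\text{ even}}(\chi_i-\chi_{i+2})$ and using the bound on $J$, we get
\begin{equation}\label{tail}
|E_k|\le\varepsilon_0+\sum_{i<k,\ i\text{ even}}C^{i+1}Y_i\quad\text{on }\supp\chi,\qquad \varepsilon_0:=\sup_{\supp\chi_1}|E_0| .
\end{equation}
Both $\varepsilon_0$ and $Y_0$ tend to $0$ as $j\to\infty$, by Lemma~\ref{Lsmall} and $0\le W\le1$.

Assume that $|E_k|\le A/2$ on $\supp\chi$. Test \eqref{LW} against $\chi^2W=\chi f_{k+1}$, which vanishes on $\supp\eta$. Since $\chi f_k=f_{k+1}$, we find
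\[
\langle Lf_{k+1},f_{k+1}\rangle+\frac A2\int\chi^2W\le\big|\langle[\chi,L]f_k,f_{k+1}\rangle\big|\le C^{k+1}\|f_k\|_{H^{a-1}}\|f_{k+1}\|_{H^a}.
\]
The last step holds because $[\chi,L]$ has order $2a-1$, with norm controlled by finitely many derivatives of $\chi$. As $\re\ell(p+i\xi)\ge C^{-1}(1+\xi^2)^a-C$, it follows that
\[
\|f_{k+1}\|_{H^a}^2+\int\chi^2W\le C^{k+1}\|f_k\|_{H^{a-1}}^2 .
\]
Now $f_{k+2}=\chi_{k+2}f_{k+1}\le\chi^2W$. Interpolating $H^{a-1}$ between $H^a$ and $H^{-1}\supset L^1$, and enlarging $C$, we obtain
\begin{equation}\label{iter}
Y_{k+2}\le C^{k+1}Y_k^{1+1/(a+1)} .
\end{equation}

Fix $D\ge2C^{a+1}$, with $C\ge1$, and then a small $\varepsilon>0$. For large $j$ we have $Y_0\le\varepsilon$ and $\varepsilon_0\le A/4$. If $Y_i\le\varepsilon D^{-i}$ for all even $i\le k$, then \eqref{tail} gives $|E_k|\le A/2$, and \eqref{iter} gives $Y_{k+2}\le\varepsilon D^{-k-2}$. So $Y_k\to0$ along even $k$, and $W=0$ on $[-1,1]$.
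\end{proof}

By Lemma~\ref{Ldead} and \eqref{convex}, $S$ contains an interval. Hence $R>0$, which proves Theorem~\ref{T3}(i).

\subsection{A trivial core}

Put $u_n=r_n^2$ and $\Lambda=\Psi'(0)/\Psi'(1)>1$.

\begin{lem}\label{Lsep}
Let $p\le1/2$ and $T>0$, and put $\varepsilon=\Lambda/(e^{T/2}-1)$. Suppose that $\varepsilon<1$ and
\[
Z(y):=(1-\varepsilon)\int_y^1\Big(\frac{\Psi'(r)}{\Psi'(1)}-1\Big)dr-\int_y^1(r^{p-1}-1)\,dr>0\qquad\text{for }e^{-T}\le y<1 .
\]
Then $u_{n+1}<e^{-T}u_n$ for all $n$.
\end{lem}

\begin{proof}
By \eqref{w}, the equation $w'(u_n)=0$ says that
\[
d\pi_n(v)=(\gamma p)^{-1}u_n^{1-p}v^{-b-1}\Psi'(u_n/v)\,d\nu(v)
\]
is a probability measure. Assume inductively that $u_{j+1}<e^{-T}u_j$ for $j<n$. For these $j$,
\[
\pi_n(\{u_j\})=\Big(\frac{u_n}{u_j}\Big)^{1-p}\frac{\Psi'(u_n/u_j)}{\Psi'(1)}\,\pi_j(\{u_j\})\le\Lambda e^{-(n-j)T/2}.
\]
Hence $\pi_n((u_n,\infty))\le\varepsilon$. For $0<r<1$,
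\[
\frac{w'(ru_n)}{\gamma pu_n^{p-1}}=r^{p-1}-\int\frac{\Psi'(ru_n/v)}{\Psi'(u_n/v)}\,d\pi_n(v).
\]
The integrand is always at least $1$. For $v\le u_n$ it is at least $\Psi'(r)/\Psi'(1)$, by the log-concavity in Lemma~\ref{Llog}. Integrating over $y<r<1$ and using $w(u_n)=0$ gives $w(yu_n)\ge\gamma pu_n^pZ(y)$. So $w>0$ on $[e^{-T}u_n,u_n)$, and $u_{n+1}<e^{-T}u_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}(ii)]
It suffices to verify the hypotheses of Lemma~\ref{Lsep}.

(a) Here $p_*<1/2$. For $\varepsilon=0$ and $p=p_*$, the function $Z$ becomes
\[
Z_0(y)=\frac1{p_*}\Big(y^{p_*}-\frac{\Psi(y)}{\Psi(1)}\Big).
\]
By Lemma~\ref{Llog}, $\log\Psi(e^t)-p_*t$ has a negative second derivative and is stationary at $t=0$. So $Z_0(y)\ge\delta\,y^{p_*}(1-y)^2$ on $(0,1]$ for some $\delta>0$. Since $\Psi'$ is Lipschitz on $[0,1]$, for $p\ge p_*/2$ we also have
\[
|Z(y)-Z_0(y)|\le C(\varepsilon+p_*-p)(1-y)^2 ,
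\]
with $C$ depending only on $d$ and $s$. As $\varepsilon=O(e^{-T/2})$ and $p_*<1/2$, we can fix $T$ so large that $\varepsilon<1$ and $C\varepsilon<\frac\delta2e^{-p_*T}$. Then $Z>0$ on $[e^{-T},1)$ as soon as $C(p_*-p)<\frac\delta2e^{-p_*T}$.

(b) By \eqref{dPsi}, $\Psi'$ is concave on $[0,1]$ if $a\le3$ and convex there if $a\ge3$. Comparing it with its chord or with its tangent at $1$, and using \eqref{ddPsi}, we get
\[
\frac{\Psi'(r)}{\Psi'(1)}\ge1+\beta(1-r)\quad(0\le r\le1),\qquad \beta=\min\Big\{\Lambda-1,\ \frac{(a-2)(b+1)}{2a-3}\Big\}.
\]
Moreover
\[
\Lambda=\frac{\Gamma(a)\Gamma(b+2a-1)}{\Gamma(2a-2)\Gamma(b+a+1)}\asymp b^{a-2}\qquad\text{as }b\to\infty\text{ with $a$ fixed}.
\]
Take $T=2\log(2\Lambda+1)$, so that $\varepsilon=1/2$. Then $\beta$ grows like a positive power of $b$, while $T=O(\log b)$. For large $d$ we therefore have $\beta>4T+2$. This gives $p<p_*\le(1+\beta/2)^{-1}<1/2$. Finally,
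\[
\int_y^1(r^{p-1}-1)\,dr\le\sum_{k\ge2}\frac{(1-y)^k}k\le(1-y)^2\Big(\frac12+\log\frac1y\Big).
\]
Hence $Z(y)\ge(1-y)^2(\beta/4-1/2-T)>0$ for $e^{-T}\le y<1$.
\end{proof}

\end{document}
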